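\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}

\title[Sticky Brox diffusion limit of a tagged particle]{Sticky Brox diffusion limit of a tagged particle in zero range processes with Sinai-type random environment}
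\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the diffusive limit of a tagged particle in a zero range process on the one dimensional torus, with an unregularized Sinai-type environment, in the presence of condensation. The jump rate $g$ may be any function with a limit in $(0,\infty]$, subject to a mild growth condition when the limit is infinite. The initial configurations need only have convergent empirical measures. The limit is a Brox diffusion whose time dependent speed measure is the ratio of the bulk mass to its fugacity.

For bounded rates this measure can be singular, and the diffusion is then sticky. We show that a Brownian potential creates such a singular part, even from smooth data. When the equilibrium density diverges like $(\phi^*-\phi)^{-\beta}$ at the maximal fugacity $\phi^*$, the critical mass is finite exactly when $\beta<2$, and we compute the long run fraction of time during which the tagged particle is stuck. An example shows that the assumption that $g$ has a limit cannot be omitted.
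\end{abstract}

\maketitle

\section{Introduction}

A distinguished particle in an interacting system is not a Markov process by itself, since its jump rates depend on the other particles. On large scales one expects it to follow a diffusion whose coefficients are read from the hydrodynamic density; see \cite{KL} for background. For one dimensional zero-range processes out of equilibrium this was proved by Jara, Landim and Sethuraman \cite{JLS}, \cite{JLS1}. Hudiani, Landim and Sethuraman \cite{HLS} added a Sinai-type random environment and obtained, in two steps, a singular diffusion of Brox type.

In these works the mass has a bounded density, and the tagged particle moves with a positive diffusivity. The aim of this article is to describe the motion when the mass may concentrate on a null set. We will see that, for bounded jump rates, a Sinai-type environment produces this situation by itself.

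\subsection{Random environment}
Sinai's walk \cite{Sinai} is a nearest neighbor walk on $\Z$ whose potential is a centered random walk. Its continuum counterpart is the diffusion of Brox \cite{Brox}, with generator
\begin{equation}\label{brox}
\LL=\tfrac12e^{V}\partial_x\big(e^{-V}\partial_x\big),
\end{equation}
where $V$ is a multiple of a Brownian motion $W$. Seignourel \cite{Sei} showed that this diffusion arises when the disorder is weakened with the scaling parameter $N$. The standard example is the probability
\begin{equation}\label{sinai env}
p_k^+=\tfrac12+r_k/\sqrt{\sigma^2N}
\end{equation}
to jump right from $k$, where the $r_k$ are i.i.d., bounded and centered, with variance $\sigma^2>0$. Then $V=-4W$.

\subsection{Hydrodynamics with zero-range interactions}
In the zero-range process, a site with $n$ particles emits one at rate $g(n)$. Let $R(\phi)$ be the equilibrium density at fugacity $\phi$, and let $\Phi$ be its inverse. Landim, Pacheco, Sethuraman and Xue \cite{LPSX} found the hydrodynamic limit when $W'$ is replaced by a regularization $W'_\e$. The limit $\e\downarrow0$ of the resulting equation was taken by para-controlled calculus in \cite{FHSX}, \cite{FX}.

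If $g(n)\to\phi^*<\infty$, the fugacity cannot exceed $\phi^*$. The natural equation for the mass $\mu_t$ is then
\begin{equation}\label{formal pde}
\partial_t\mu=\tfrac12\Delta\phi-2\nabla(W'\phi),\qquad \mu=R(\phi)\,dx+\mu^{\cd},
\end{equation}
where the condensate $\mu^{\cd}\ge0$ lives on $\{\phi=\phi^*\}$. Without an environment, subcritical profiles were treated by Stamatakis \cite{Sta}, and a Young measure form of the equation was derived by Loulakis and Stamatakis \cite{LS}. Sethuraman and Xue \cite{SX} obtained a similar constraint for atoms at finitely many slow sites in attractive systems.

\subsection{Discussion of results for a tagged particle}
Theorems 3.1 and 3.4 in \cite{HLS} show that, as $N\uparrow\infty$ and then $\e\downarrow0$, the tagged particle converges to a diffusion given formally by
\begin{equation}\label{formal sde}
dx_t=2\chi(t,x_t)W'(x_t)\,dt+\sqrt{\chi(t,x_t)}\,dB_t,
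\end{equation}
with $\chi=\Phi(\rho)/\rho$ and $\rho$ the hydrodynamic density. There $g$ is nondecreasing, Lipschitz and of linear growth. The initial profile is smooth, and the initial laws satisfy entropy bounds and two-sided stochastic bounds. Bounded rates are mentioned in \cite{HLS} as a possible extension of the first step.

Our Theorem \ref{main} holds for bounded, condensing, sublinear and superlinear rates. It needs no attractiveness, no spectral gap and no regularization. The initial profile is any nonzero finite measure, and the tagged particle is any prescribed one: it may start inside a condensate or in a vacuum. The limit solves \eqref{formal sde} with
\[
\chi(t,\cdot)=\frac{dx}{d\m_t},\qquad \m_t=\frac{\mu_t}{\phi_t}.
\]
Thus $\chi=0$ on the singular part of $\mu_t$. A particle can spend a positive amount of time on this null set, so the equation alone no longer identifies the process. We characterize it through a forward equation with speed measure $\m_t$.

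Theorem \ref{sticky} shows that this stickiness does occur. For $g(n)=\one_{n\ge1}$, almost every Brownian potential has a finite critical mass $\varrho_c$. If the total mass is $\varrho>\varrho_c$, the tagged particle is stuck for a fraction $1-\varrho_c/\varrho$ of the time. For every regularized potential the critical mass is infinite. Finally, Proposition \ref{counter} shows that Theorem \ref{main} is false for general $g$.

\subsection{Proof ideas}
We make no replacement at the position of the tagged particle. Instead, we color a positive fraction of the particles and follow the colored mass, as in \cite{Rez}, \cite{Gri}. Two particles in one dimension cannot cross without meeting, and once they meet their labels can be exchanged. This reduces a prescribed particle to a typical one. A similar coupling is classical for one dimensional martingales \cite{Hob}, \cite{Low}.

The colored limit rests on Lemma \ref{replacement}. Following the entropy method \cite{GPV}, we bound a Dirichlet form. We read it as the $H^1$ norm of the intensity for adding one particle, in the spirit of \cite{NZ}. This intensity is then continuous in space, and an exact identity shows that it multiplies the same measure $\m$ for both colors, in the condensate as well as in the fluid. Uniqueness follows from a maximum principle for the time integrated equation, a device familiar for the porous medium equation \cite{Pie}.

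\medskip
\noindent{\bf Plan of the article.} Section \ref{sec:model} describes the model and Section \ref{sec:results} states the results. Theorem \ref{main} is proved in Section \ref{sec:main}, assuming Lemma \ref{replacement}. Theorem \ref{sticky} and Proposition \ref{counter} are proved in Section \ref{sec:sticky}, and Lemma \ref{replacement} in Section \ref{sec:repl}.

\section{Model description}\label{sec:model}

Let $\T_N=\Z/N\Z$ and $\T=\R/\Z$. Functions and measures on a torus are identified with their periodic extensions, and a hat denotes the lift of a path. An environment is a family $p_k^\pm=p_k^{N,\pm}\in(0,1)$, $k\in\T_N$, with $p_k^++p_k^-=1$. Put
\[
L_NG(k)=N^2\sum_\pm p_k^\pm\big(G(k\pm1)-G(k)\big).
\]

Let $g(0)=0$ and $g(n)>0$ for $n\ge1$. Write $h(n)=g(n)/n$, $h(0)=0$, and $g(n)!=g(1)\cdots g(n)$. The particles carry labels $i$ and have positions $X^i_t\in\T_N$. We denote by $\eta_t(k)$ the number of particles at $k$. Particle $i$ jumps from $k$ to $k\pm1$ at rate $N^2p_k^\pm h(\eta_t(k))$. For each $i$, the pair $(X^i_t,\eta_t)$ is the diffusively scaled process of \cite{HLS}. Set
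\[
x^i_t=X^i_t/N,\qquad \mu^N_t=\frac1N\sum_i\delta_{x^i_t}.
\]
We consider systems with at most $MN$ particles, where $M$ is fixed and $N$ is large. Constants $C$ and $c_0>0$ may depend on $g$, $M$ and the sequence of environments. They do not depend on $N$, on a label, or on the initial configuration.

\subsection{Assumptions on $g$}
\begin{itemize}
\item[(G1)] $g(n)$ converges to a limit $\phi^*\in(0,\infty]$.
\item[(G2)] $\log g(n)!\le Cn\,g(n)$ for all $n\ge1$.
\end{itemize}
Condition (G2) follows from (G1) when $\phi^*<\infty$. Both conditions hold for every nondecreasing $g$, and whenever $g(n)$ is comparable to a positive power of $n$. They also hold for the condensing rates $g(n)=1+b/n$.

\subsection{Quenched random environment formulation}
Define the potential $V_N$ and the scale $S_N$ on $\Z$ by $V_N(0)=S_N(0)=0$ and
\[
V_N(k)-V_N(k-1)=\log(p_k^-/p_k^+),\qquad S_N(k+1)-S_N(k)=N^{-1}e^{V_N(k)}.
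\]
Then $L_NS_N=0$ on $\Z$. Our only assumption on the environment is the following.
\begin{itemize}
\item[(E)] $V_N(\lfloor N\cdot\rfloor)$ converges uniformly on $[0,1]$ to a continuous function $V$.
\end{itemize}
Extend $V$ by $V(x+1)=V(x)+V(1)$, and let $S(x)=\int_0^xe^V$. Then $V_N(\lfloor N\cdot\rfloor)\to V$ and $S_N(\lfloor N\cdot\rfloor)\to S$ locally uniformly on $\R$, and $\max_k|p_k^+-\frac12|\to0$. Every continuous $V$ with $V(0)=0$ arises in this way.

For \eqref{sinai env}, the theorems of Donsker and Skorokhod let us realize the environments on one probability space so that (E) holds almost surely with $V=-4W$. The regularized environments of \cite{HLS} satisfy (E) with $V(x)=-4\int_0^xW'_\e$.

Let $\CC$ be the class of functions $G(x)=\sum_{j\in\Z}\Gamma(S(x+j))$ with $\Gamma\in C_c^2(S(\R))$. It is dense in $C(\T)$, and \eqref{brox} reads
\[
\LL G(x)=\tfrac12\sum_je^{2V(x+j)}\Gamma''(S(x+j)).
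\]
With $G_N(k)=\sum_j\Gamma(S_N(k+jN))$, Taylor's formula gives, uniformly in $k$,
\begin{equation}\label{test}
\begin{gathered}
G_N(k)-G(k/N)\to0,\qquad L_NG_N(k)-\LL G(k/N)\to0,\\
|G_N(k+1)-G_N(k)|\le C/N.
\end{gathered}
\end{equation}
For $f\in L^1(\T)$ and a finite signed measure $\kappa$, we write $\LL^*f=\kappa$ if $\langle\LL G,f\rangle=\langle G,\kappa\rangle$ for all $G\in\CC$. This says that, in the variable $z=S(x)$, the second derivative of $e^Vf$ is the measure $2\kappa$.

\subsection{Invariant measures}
The function
\[
\pi(x)=e^{-V(x)}\big(S(x+1)-S(x)\big)
\]
is continuous, positive and periodic. Since $e^V\pi=S(1)+(e^{V(1)}-1)S$ is affine in $z$, we have $\LL^*\pi=0$. Similarly, $e^{-V_N(k)}/(2p_k^+)$ is reversible for the walk on $\Z$, and $S_N(\cdot+N)-S_N$ is harmonic. Their product $\pi_k$ is therefore invariant. It is periodic, and $\max_k|\pi_k-\pi(k/N)|\to0$.

We often split the labels into two colors $c=1,2$. The occupation numbers $\zeta=(\eta^1,\eta^2)$, with $\eta=\eta^1+\eta^2$, then form a Markov chain. Let $\mu^{N,c}_t$ be the empirical measure of color $c$. Let $e_k^c$ be the configuration with one particle of color $c$ at $k$, and put $\gamma_k^c(\zeta)=\eta^c(k)h(\eta(k))$. The weights
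\[
\nu(\zeta)=\prod_k\frac{\pi_k^{\eta(k)}}{g(\eta(k))!}\binom{\eta(k)}{\eta^1(k)}
\]
satisfy
\begin{equation}\label{balance}
\nu(\xi+e_k^c)\,\gamma_k^c(\xi+e_k^c)=\pi_k\,\nu(\xi).
\end{equation}
Together with the invariance of $\pi_k$, this shows that $\nu$ is invariant for $\zeta$.

The series $Z(\phi)=\sum_n\phi^n/g(n)!$ has radius of convergence $\phi^*$. Let $R(\phi)$ be the mean of the law $n\mapsto\phi^n/(Z(\phi)g(n)!)$, and let $R(\phi^*)\in(0,\infty]$ be its limit as $\phi\uparrow\phi^*$. The function $R$ is strictly increasing, and $R(\phi)/\phi\to1/g(1)$ as $\phi\downarrow0$. We extend $\Phi=R^{-1}$ by the value $\phi^*$ above $R(\phi^*)$.

\subsection{Hydrodynamic equation and speed measure}
\begin{definition}
A finite measure $\mu\ge0$ and a function $\phi\in C(\T)$ with $0\le\phi\le\phi^*$ are \emph{compatible} if $\mu=R(\phi)dx+\mu^{\cd}$, where $\mu^{\cd}\ge0$ is carried by $\{\phi=\phi^*\}$. The associated \emph{speed measure} is
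\[
\m=\frac{R(\phi)}{\phi}\,dx+\frac{\mu^{\cd}}{\phi^*}.
\]
\end{definition}
Thus $\mu=\phi\,\m$, and $\m$ dominates a positive multiple of $dx$. Both $\phi$ and $\m$ are determined by $\mu$, since $\phi=\Phi(\rho)$ a.e., where $\rho$ is the density of the absolutely continuous part of $\mu$. If $\phi^*=\infty$, then $\mu^{\cd}=0$.

\begin{definition}\label{solution}
A \emph{flow} from time $s$ is a pair $(p_t,q_t)_{t\ge s}$ with the following properties. The map $t\mapsto p_t$ is a weakly continuous path of finite nonnegative measures. The function $q\ge0$ belongs to $L^1((s,T)\times\T)$ and to $L^1([s',T];C(\T))$ for all $s<s'<T$. Finally,
\[
\LL^*\int_s^tq_r\,dr=p_t-p_s\qquad\text{for all }t\ge s.
\]
A flow $(\mu_t,\phi_t)$ solves the \emph{bulk equation} if $\mu_t$ and $\phi_t$ are compatible for a.e.\ $t$. Given such a solution, with speed measures $\m_t$, a flow $(p_t,q_t)$ solves the \emph{linear equation} if $p_t=q_t\m_t$ for a.e.\ $t$.
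\end{definition}

We fix the Borel version $\chi(t,x)=\limsup_{n\to\infty}2/\big(n\,\m_t([x-\frac1n,x+\frac1n])\big)$ of $dx/d\m_t$. It equals $\Phi(\rho)/\rho>0$ Lebesgue almost everywhere. It vanishes almost everywhere for the singular part $\mu_t^{\sing}$ of $\mu_t$.

\section{Results}\label{sec:results}

Paths converge uniformly on bounded time intervals. A path started at time $s$ is taken to be constant before $s$.

\begin{theorem}\label{main}
Assume {\rm(G1), (G2)} and {\rm(E)}. Let $\mu_0$ be any nonzero finite measure on $\T$. The bulk equation has a unique solution $(\mu_t,\phi_t)$ starting from $\mu_0$, and the following hold.
\begin{enumerate}
\item[(a)] There is a unique Markov family $(\bP_{s,x})_{s\ge0,x\in\T}$ of laws of continuous paths with $x_s=x$, weakly continuous in $(s,x)$, with this property: whenever $0\le p\le\mu_s$, the measures $p_t=\int p(dx)\bP_{s,x}(x_t\in\cdot)$ solve the linear equation.
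\item[(b)] Take any deterministic initial configurations with $\mu_0^N\to\mu_0$, and any distinct labels $i_1,\dots,i_m$, depending on $N$, with $x_0^{i_a}\to y_a$. Then $\mu^N_\cdot\to\mu_\cdot$ in probability, and $(x^{i_1},\dots,x^{i_m})$ converges in law to $\bP_{0,y_1}\otimes\dots\otimes\bP_{0,y_m}$.
\item[(c)] Under every $\bP_{s,x}$, the process $S(\hat x_t)$ is a local martingale with quadratic variation $\int_s^te^{2V(\hat x_r)}\chi(r,x_r)\,dr$. Equivalently, $x_t$ is the diffusion with generator $\LL$, run with the clock $\int_s^t\chi(r,x_r)\,dr$.
\item[(d)] The path $\mu_\cdot$ and the law $\bP_{0,x}$ depend continuously on $(V,\mu_0,x)$, for the uniform topology on $V|_{[0,1]}$ and the weak topology on $\mu_0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume {\rm(G1)} and {\rm(G2)}, and consider the environment \eqref{sinai env}. Suppose that the initial state is independent of the environment, that $\mu_0^N\to\mu_0\neq0$ in probability, and that $x_0^i$ converges in law to $Z_X$. In the quenched setting, $x^i$ converges in law to $E[\bP_{0,Z_X}]$, with $V=-4W$. The annealed law converges to the average of this law over $W$. The same limits are obtained by regularizing the environment and letting $N\uparrow\infty$ and then $\e\downarrow0$.
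\end{corollary}

\begin{proof}
Condition on the initial state, use Skorokhod's representation and apply (b). The annealed limit follows by bounded convergence. The last assertion follows from (d), since $\int_0^xW'_\e\to W(x)$ uniformly on $[0,1]$.
\end{proof}

In particular, under the assumptions of \cite{HLS}, our limit is the singular diffusion found there. We turn to the case $\phi^*<\infty$, and define the critical mass
\[
\varrho_c=\int_\T R\Big(\phi^*\,\frac{\pi(x)}{\max\pi}\Big)dx .
\]

\begin{theorem}\label{sticky}
Assume {\rm(G1)} with $\phi^*<\infty$. Suppose that $R(\phi)$ is comparable to $(\phi^*-\phi)^{-\beta}$ as $\phi\uparrow\phi^*$, for some $\beta\ge0$. Let $V=-4W$. The following hold for almost every $W$.
\begin{enumerate}
\item[(a)] $\varrho_c<\infty$ if and only if $\beta<2$.
\item[(b)] For every $\mu_0$ with total mass $\varrho>0$, and every $x\in\T$,
\begin{align*}
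\lim_{T\to\infty}\frac1T\int_0^T\mu_t^{\sing}(\T)\,dt&=(\varrho-\varrho_c)^+,\\
\lim_{T\to\infty}\frac1T\,\bE_{0,x}\int_0^T\one\{\chi(t,x_t)=0\}\,dt&=\Big(1-\frac{\varrho_c}{\varrho}\Big)^+ .
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
The set $\{\chi=0\}$ is Lebesgue null, so (b) expresses stickiness. For $g(n)=\one_{n\ge1}$ we have $R(\phi)=\phi/(1-\phi)$ and $\beta=1$. If $V$ is $C^1$, then $\pi$ is Lipschitz, and $\varrho_c=\infty$ for all $\beta\ge1$. The proof of (b) then shows that both limits vanish. For $1\le\beta<2$, the long run stickiness is therefore absent from every regularized model.
\end{remark}

\begin{proposition}\label{counter}
There is a rate $g$ with values in $\{1,2\}$ on $n\ge1$, for which $Z$ has radius of convergence $2$, with the following property. Let $p_k^\pm=\frac12$. For each $\phi\in(1,2)$ there are initial laws such that, along $N=2^j$, we have $\mu^N_t\to R(\phi)dx+\delta_0$ in probability for all $t\ge0$.
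\end{proposition}

Whatever value is assigned to $\phi^*$, at most one of these constant paths solves the bulk equation. So (G1) cannot simply be omitted from Theorem \ref{main}. Condition (G2) is used only in Lemma \ref{entropy}, and we do not know whether it is needed.

\section{Proof of Theorem \ref{main}: Diffusion limit of the tagged particle}\label{sec:main}

\subsection{Martingale representation}
Let $h^i_t=h(\eta_t(X^i_t))$ and $A^i_t=\int_0^th^i_r\,dr$. For $G\in\CC$, the processes
\begin{equation}\label{mart}
G_N(X^i_t)-G_N(X^i_0)-\int_0^tL_NG_N(X^i_r)\,dA^i_r
\end{equation}
are orthogonal martingales. By \eqref{test}, their brackets increase at most as $C\,dA^i_t$. For every $\e>0$ there is $C_\e$ such that
\begin{equation}\label{hg}
h(n)\le\e g(n)+C_\e\qquad(n\ge0).
\end{equation}

We control the clocks $A^i$ by a Tanaka formula for pairs of particles. Take $0\le\vartheta\in C_c^\infty(S(\R))$ equal to $1$ near $S([0,1])$. Put $K_0(z,z')=\vartheta(z)\vartheta(z')|z-z'|$ and
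\[
K_N(k,l)=\sum_{j,j'\in\Z}K_0\big(S_N(k+jN),S_N(l+j'N)\big).
\]
Define $K(x,y)$ on $\T^2$ in the same way from $S$. These kernels are symmetric and uniformly bounded. As a function of $z$, the difference $K_0(z,z')-\vartheta(z')^2|z-z'|$ has a Lipschitz derivative, uniformly in $z'$. Since $S_N$ is harmonic, it follows that
\begin{equation}\label{kernel N}
L_NK_N(\cdot,l)(k)\ge c_0N\one_{k=l}-C.
\end{equation}
Likewise, if $0\le f\in C(\T)$ and $\LL^*f=\kappa$, two integrations by parts in $z$ give
\begin{equation}\label{kernel}
\int K(x,y)\,\kappa(dx)\ge c_0f(y)-C\|f\|_{L^1}.
\end{equation}

\begin{lemma}\label{collision}
For every label $i$ and every $T$, we have $\E\int_0^Tg(\eta_t(X_t^i))\,dt\le C(1+T)$. Consequently,
\begin{equation}\label{moment}
\E\int_0^T\frac1N\sum_k\eta_t(k)g(\eta_t(k))\,dt\le C(1+T).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta$ be the maximum of the expectations over $i$. It is finite because the state space is finite. By \eqref{kernel N}, the generator applied to the bounded function $N^{-1}\sum_{j\ne i}K_N(X^i,X^j)$ is at least
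\[
2c_0\big(\eta(X^i)-1\big)h^i-Ch^i-\frac CN\sum_jh^j .
\]
Now $(\eta(X^i)-1)h^i=g(\eta(X^i))-h^i$. Dynkin's formula and \eqref{hg} give
\[
2c_0\Theta\le C+C\max_j\E A^j_T\le C+C\e\Theta+CC_\e T.
\]
Choose $\e$ small. Summing over $i$ gives \eqref{moment}.
\end{proof}

\subsection{Tightness of constituent processes}
For a stopping time $\tau\le T$ and $\delta\le1$, \eqref{hg} and Lemma \ref{collision} give
\[
\E[A^i_{\tau+\delta}-A^i_\tau]\le C_\e\delta+C\e(2+T).
\]
So Aldous' criterion applies to \eqref{mart} and to its drift. The jumps are $O(1/N)$, and finitely many functions in $\CC$ separate the points of $\T$. Hence, for all $T,\e>0$,
\begin{equation}\label{tight}
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\ \sup\ \PB\Big(\sup_{s,t\le T,\ |t-s|\le\delta}|\hat x^i_t-\hat x^i_s|>\e\Big)=0,
\end{equation}
where the first supremum is over labels and initial configurations. Averaging over labels shows that $\mu^{N,1}_\cdot$ and $\mu^{N,2}_\cdot$ are also tight, with continuous limits.

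\subsection{Homogenization of rates}
For a law $P$ on two-color configurations, define
\begin{align*}
w^c(\xi,k)&=\pi_k^{-1}P(\xi+e_k^c)\,\gamma_k^c(\xi+e_k^c),\\
\DD_N(P)&=\sum_{c,\xi}N\sum_k\Big(\sqrt{w^c(\xi,k+1)}-\sqrt{w^c(\xi,k)}\Big)^2 .
\end{align*}
Here $\xi$ runs over all two-color configurations. The functional $\DD_N$ is convex.

\begin{lemma}\label{entropy}
Let $P_r$ be the law of $\zeta_r$. For $0<s<t$,
\[
\DD_N\Big(\frac1{t-s}\int_s^tP_r\,dr\Big)\le\frac{C}{(s\wedge1)(t-s)}.
\]
\end{lemma}

\begin{proof}
Let $\bar\nu$ be $\nu$ normalized on the configurations with the given number of particles of each color. Let $H(r)$ be the relative entropy of $P_r$ with respect to $\bar\nu$. There are at most $e^{CN}$ such configurations, and each has $\nu(\zeta)\le e^{CN}$ because $\inf_{n\ge1}g(n)>0$. By (G2),
\[
H(r)\le-\E\log\bar\nu(\zeta_r)\le CN+C\,\E\sum_k\eta_r(k)g(\eta_r(k)).
\]
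Since $H$ is nonincreasing, \eqref{moment} gives $H(s)\le CN/(s\wedge1)$.

With $f=P_r/\bar\nu$, the usual entropy production bound \cite[Appendix 1]{KL} is
\[
-H'(r)\ge\sum_{\zeta,\zeta'}\bar\nu(\zeta)\,\mathrm{rate}(\zeta,\zeta')\big(\sqrt{f(\zeta')}-\sqrt{f(\zeta)}\big)^2.
\]
By \eqref{balance}, the right side equals
\[
N^2\sum_{c,\xi,k,\pm}\pi_kp_k^\pm\Big(\sqrt{w^c(\xi,k\pm1)}-\sqrt{w^c(\xi,k)}\Big)^2\ge c_0N\DD_N(P_r).
\]
Integrate over $[s,t]$ and use convexity.
\end{proof}

For a configuration $\zeta$, put $\mu^c=N^{-1}\sum_k\eta^c(k)\delta_{k/N}$ and $J^c=N^{-1}\sum_k\gamma^c_k(\zeta)\delta_{k/N}$.

\begin{lemma}[Replacement]\label{replacement}
Let $P^N$ be laws on configurations with at most $MN$ particles, such that
\[
E_{P^N}\Big[\frac1N\sum_k\eta(k)g(\eta(k))\Big]\le B,\qquad\DD_N(P^N)\le D.
\]
Then the masses $J^c(\T)$ are uniformly integrable. Every limit in law of $(\mu^1,\mu^2,J^1,J^2)$ has, almost surely, the following properties.
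\begin{enumerate}
\item $J^c=q^c\,dx$, where $q^c/\pi\in H^1(\T)$.
\item $\mu=\mu^1+\mu^2$ and $\phi=q^1+q^2$ are compatible.
\item $\mu^c=q^c\m$, where $\m$ is the speed measure of $\mu$.
\end{enumerate}
Moreover, $E\|\partial_x(q^c/\pi)\|_{L^2}\le C(\sqrt{BD}+D)$.
\end{lemma}

The proof is in Section \ref{sec:repl}. By (2) and (3), $q^c$ is a Borel function of $(\mu^1,\mu^2)$.

\subsection{A comparison principle}
\begin{lemma}\label{comparison}
Let $(p,q)$ and $(p',q')$ be flows from time $s$, with $p'_s\le p_s$. Suppose that, for a.e.\ $t$, the measure $p'_t-p_t$ is nonnegative on $\{q'_t>q_t\}$ and charges every nonempty open subset of this set. Then $\int_s^tq'_r\,dr\le\int_s^tq_r\,dr$ for all $t\ge s$.
\end{lemma}

\begin{proof}
Let $d_t=\int_s^t(q'_r-q_r)\,dr$. The measure $\LL^*d_t\ge p'_t-p_t$ has total variation bounded on bounded time intervals. So $e^Vd_t$ is Lipschitz on $[0,1]$, locally uniformly in $t$. Since $\|d_t\|_{L^1}\to0$ as $t\downarrow s$, also $\|d_t\|_\infty\to0$. On $(s,\infty)$, the map $t\mapsto d_t\in C(\T)$ is locally absolutely continuous, with derivative $q'_t-q_t$ a.e.

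Thus $F(t)=\max(d_t/\pi)$ is locally absolutely continuous on $(s,\infty)$, and $F(s+)=0$. Take a time $t$ at which $F$ and $d$ are differentiable and the hypothesis holds. Let $x$ be a maximizer. Then
\[
F'(t)=(q'_t-q_t)(x)/\pi(x).
\]
Suppose this is positive. Since $\LL^*\pi=0$, the function $e^V(d_t-F(t)\pi)$ is then strictly convex in $z$ near $S(x)$. But it is nonpositive and vanishes at $S(x)$, which is impossible. Hence $F'\le0$ a.e., and $F\le0$.
\end{proof}

\begin{lemma}\label{unique}
The bulk equation and the linear equation each have at most one solution with a given initial measure.
\end{lemma}

\begin{proof}
Consider two bulk solutions. On $\{\phi'_t>\phi_t\}$ we have $\phi_t<\phi^*$, so that
\[
\mu'_t-\mu_t\ge(R(\phi'_t)-R(\phi_t))\,dx
\]
there. For two linear solutions, $p'_t-p_t=(q'_t-q_t)\m_t$, and $\m_t$ has full support. In both cases Lemma \ref{comparison} applies in both directions. The time integrals agree, and hence so do the measures.
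\end{proof}

\subsection{Hydrodynamics of the bulk density}
\begin{proposition}\label{bulk}
Suppose that $\mu_0^N\to\mu_0$ and $\mu_0^{N,1}\to p_0$ in probability. Then $\mu^N_\cdot$ and $\mu^{N,1}_\cdot$ converge in probability to solutions $(\mu,\phi)$ and $(p,q)$ of the bulk and linear equations with these initial measures. We have $q\le\phi$ and, for $T\ge2$,
\begin{equation}\label{energy}
\int_1^T\Big(\|\partial_x(\phi_t/\pi)\|_{L^2}+\|\partial_x(q_t/\pi)\|_{L^2}\Big)dt\le C\sqrt T .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to consider deterministic initial configurations. Let $(\mu^1_\cdot,\mu^2_\cdot)$ be a limit point. Fix $0<s<t$, and let $\tau$ be an independent uniform time in $[s,t]$. By \eqref{moment} and Lemma \ref{entropy}, Lemma \ref{replacement} applies to the law of $\zeta_\tau$.

Pass to a joint limit of the two paths, $\tau$, and $J^c(\zeta_\tau)$. Almost surely, for a.e.\ $r\in[s,t]$, properties (1)--(3) hold for $(\mu^1_r,\mu^2_r)$ and functions $q_r^c$ determined by this pair. The limit of $J^c(\zeta_\tau)$ is $q^c_\tau\,dx$.

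Sum \eqref{mart} over the labels of color $c$ and divide by $N$. The result has variance $O(1/N)$. Hence, for $G\in\CC$ and any bounded continuous functional $F$ of the two paths,
\begin{align*}
E\big[F\,\langle G,\mu^c_t-\mu^c_s\rangle\big]&=(t-s)E\big[F\,\langle\LL G,q^c_\tau\rangle\big]\\
&=E\Big[F\int_s^t\langle\LL G,q_r^c\rangle\,dr\Big].
\end{align*}
Therefore $\LL^*\int_s^tq^c_r\,dr=\mu^c_t-\mu^c_s$ almost surely.

By \eqref{moment}, $E\int_s^t\|q_r^c\|_{L^1}dr\le C(1+t)$ uniformly in $s$. The last bound of Lemma \ref{replacement} gives $q^c\in L^1([s,t];C(\T))$. Use rational $s,t$, continuity of the paths, and let $s\downarrow0$. This shows that $(\mu^c,q^c)$ is a flow. Lemma \ref{unique} identifies first the sum of the two flows, and then each of them. For \eqref{energy}, take $[s,t]=[1,T]$, so that $B\le C$ and $D\le C/T$.
\end{proof}

Any pair of finite measures $0\le p_0\le\mu_0$ can be approximated by colored configurations. So both equations have solutions, and these conserve mass. For $0\le p\le\mu_s$, let $U_{s,t}p\le\mu_t$ be the value at time $t$ of the linear solution started from $p$ at time $s$.

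\begin{lemma}\label{support}
If $\mu_0\ne0$, the set $\mathcal T$ of times $t>0$ at which $\mu_t$ has full support is dense.
\end{lemma}

\begin{proof}
A direct computation shows that $f\mapsto\pi^{-1}\LL^*(\pi f)$ is the operator \eqref{brox} with potential $V-2\log(e^V\pi)$. It generates a Feller semigroup $\hat P_t$ on $C(\T)$, obtained from Brownian motion by a change of scale and time \cite{IM}. The time change is locally bounded above and below. Hence $\int_0^t\hat P_rf\,dr>0$ everywhere if $t>0$ and $0\le f\not\equiv0$.

Fix $\phi_1\in(0,\phi^*)$ and $\Lambda$ such that $R(\phi)\le\Lambda\phi$ on $[0,\phi_1]$. For a.e.\ $s$ we have $\phi_s\not\equiv0$, since $\mu_s\neq0$. For such an $s$, choose a continuous $0\le f\not\equiv0$ with $\pi f\le R(\phi_s)$ and $\max\pi\cdot\max f\le\Lambda\phi_1$. Put
\[
\rho'_t=\pi\hat P_{(t-s)/\Lambda}f.
\]
Then $(\rho'_t\,dx,\rho'_t/\Lambda)$ is a flow from time $s$, with $\rho'_s\,dx\le\mu_s$. On $\{\rho'_t/\Lambda>\phi_t\}$ we have $\phi_t<\phi_1$. So $\mu_t$ has there the density $R(\phi_t)\le\Lambda\phi_t<\rho'_t$. Lemma \ref{comparison} gives $\int_s^t\phi_r\,dr>0$ everywhere, for all $t>s$.

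For each open interval $I$, the set $\{t>0:\mu_t(I)>0\}$ is therefore dense. It is open by weak continuity. Baire's theorem completes the proof.
\end{proof}

\subsection{Identification of limit points and proof of Theorem \ref{main}}\label{sec:ident}
By \eqref{tight}, it is enough to test against functionals $F(x)=\prod_{l=1}^nG_l(x_{t_l})$, where $0\le t_1<\dots<t_n$ and the $G_l:\T\to[0,1]$ are Lipschitz.

\medskip\noindent{\it Step 1: Typical particles.}
Let $I_N$ be sets of labels with $N^{-1}\sum_{i\in I_N}\delta_{x_0^i}\to p$. We claim that, in probability,
\begin{equation}\label{lln}
\frac1N\sum_{i\in I_N}F(x^i)\to Q(p,F):=\big\langle1,G_nU_{t_{n-1},t_n}\cdots G_1U_{0,t_1}p\big\rangle .
\end{equation}
Give color $1$ to $I_N$. At time $t_l$, let each particle of color $1$ keep this color with probability $G_l(x^i_{t_l})$, independently. Colors do not affect the motion. Apply Proposition \ref{bulk} on the successive time intervals. The final mass of color $1$ then converges to $Q(p,F)$. Given the paths, this mass has variance $O(1/N)$, and its mean is the left side of \eqref{lln}. This proves the claim.

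\medskip\noindent{\it Step 2: Exchange of labels.}
Let $i\ne j$ be labels whose initial distance is at most $\e$. Let $H$ be a function of the paths of the other labels, with $|H|\le1$. We claim that, uniformly in these choices and in the initial configuration,
\begin{equation}\label{swap}
\big|\E[F(x^i)H]-\E[F(x^j)H]\big|\le\omega_F(\e)+o_N(1),
\end{equation}
where $\omega_F(\e)\to0$ as $\e\downarrow0$.

Choose lifts starting in $[-1,1]$ at distance at most $\e$, and let $\tau$ be their meeting time. By the strong Markov property, exchanging the labels $i$ and $j$ after $\tau$ preserves the law of the system. So the left side of \eqref{swap} is at most
\[
C_F\,\E\Big[1\wedge\sup_{t\le\tau\wedge t_n}|\hat x^i_t-\hat x^j_t|\Big].
\]
The lifts make unit jumps, one at a time, so they keep their order until $\tau$. Hence $|S_N(\hat X^i_{t\wedge\tau})-S_N(\hat X^j_{t\wedge\tau})|$ is a nonnegative local martingale, starting below $C\e$. It exceeds $\sqrt\e$ with probability at most $C\sqrt\e$. By \eqref{tight}, up to time $t_n$ both lifts stay in a large compact set with high probability. There the rescaled functions $S_N$ are uniformly bi-Lipschitz. This proves \eqref{swap}.

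\medskip\noindent{\it Step 3: Initial profiles with full support.}
Suppose that $\mu_0$ has full support, and let $F_1,\dots,F_m$ be functionals as above. Take an open interval $B_a\ni y_a$ of length $\e$ whose endpoints are not atoms of $\mu_0$. Use \eqref{swap} to replace $i_1,\dots,i_m$, one at a time, by labels starting in $B_1,\dots,B_m$. Then average over the new labels. Tuples with a repeated label form a fraction $O(1/N)$. By \eqref{lln},
\[
\limsup_{N\to\infty}\Big|\E\prod_aF_a(x^{i_a})-\prod_a\frac{Q(\mu_0|_{B_a},F_a)}{\mu_0(B_a)}\Big|\le\sum_a\omega_{F_a}(\e).
\]
The second product does not depend on the approximating systems. Take first $m=1$ and let $\e\downarrow0$. Then $x^{i}$ has a limit law $\bP^{\mu_0}_y$, which depends only on $(V,\mu_0,y)$. For general $m$, the limit is $\bigotimes_a\bP^{\mu_0}_{y_a}$. By \eqref{swap}, the functions $y\mapsto\bE^{\mu}_yF$ are equicontinuous as $\mu$ varies over fully supported measures of mass less than $M$.

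\medskip\noindent{\it Step 4: General initial profiles.}
Let $s\in\mathcal T$. The Markov property at time $s$, Proposition \ref{bulk} and Step 3 give
\[
\E\prod_aF_a(x^{i_a}_{s+\cdot})-\E\prod_a\bE^{\mu_s}_{x^{i_a}_s}F_a\longrightarrow0 .
\]
By \eqref{tight} and equicontinuity,
\[
\lim_{s\downarrow0,\ s\in\mathcal T}\ \limsup_{N\to\infty}\Big|\E\prod_aF_a(x^{i_a})-\prod_a\bE^{\mu_s}_{y_a}F_a\Big|=0.
\]
As in Step 3, the limit law exists, is a product, and depends only on $(V,\mu_0,y_a)$. We denote its factors again by $\bP^{\mu_0}_{y_a}$. Let $\bP_{s,x}$ be $\bP^{\mu_s}_x$ shifted to start at time $s$. This proves (b).

\medskip\noindent{\it Step 5: Proof of {\rm(a)} and {\rm(d)}.}
Let $(V^n,\mu_0^n,x^n)\to(V,\mu_0,x)$. For each $n$, choose a particle system of size $N_n\uparrow\infty$ whose data are within $1/n$ of $(V^n,\mu^n_0,x^n)$. By (b), we may also require its laws to be within $1/n$ of the corresponding limits. These systems approximate $(V,\mu_0,x)$, so (b) gives (d). In particular, $\bP_{s,x}$ is continuous in $(s,x)$.

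The convergence in (b) holds along every approximating sequence. So the Markov property of the particle system passes to the limit. For the same reason, we may average (b) over the labels in $I_N$. Comparing with \eqref{lln} gives
\[
\int p(dx)\,\bP_{s,x}(x_t\in\cdot)=U_{s,t}p\qquad\text{for }0\le p\le\mu_s.
\]
By Lemma \ref{unique}, any other family as in (a) has the same transition probabilities from $(s,x)$ for $\mu_s$-a.e.\ $x$. By continuity, this extends to all $x$ when $s\in\mathcal T$, and then to all $s$. This proves (a).

\medskip\noindent{\it Step 6: Proof of {\rm(c)}.}
Let $s\in\mathcal T$ and $0\ne p\le\mu_s$. Put $\bP^p=p(\T)^{-1}\int p(dx)\bP_{s,x}$. Let $0\le F\le1$ depend on the path up to a time $t_1\geq s$. By (a), the measures $\bE^p[F;x_t\in\cdot]$, $t\ge t_1$, solve the linear equation. Any linear solution satisfies $q_t\,dx=\chi(t,\cdot)\,p_t$. Hence, for $G\in\CC$,
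\begin{equation}\label{mp}
G(x_t)-\int_s^t\chi(r,x_r)\LL G(x_r)\,dr\quad\text{is a martingale}
\end{equation}
under $\bP^p$. To start from a point, we need a Krylov-type estimate.

Let $(p_t,q_t)$ be the linear solution given by the marginals of $\bP^p$. Write $Kp(y)=\int K(x,y)p(dx)$. By symmetry of $K$ and \eqref{kernel}, for $s\le t'<t$,
\[
\langle Kp_t,p_t\rangle-\langle Kp_{t'},p_{t'}\rangle\ge\int_{t'}^t\Big(c_0\langle q_r,p_t+p_{t'}\rangle-2C\|q_r\|_{L^1}\Big)dr .
\]
Sum over finer and finer partitions of $[s,T]$, and use the weak continuity of $p_t$. We get
\[
\int_s^T\!\!\int q_r^2\,d\m_r\,dr\le C+C\int_s^T\!\!\int q_r\chi\,d\m_r\,dr,
\]
and the right side is finite. Next, $\chi\le\phi/R(\phi)\le C(1+\phi)$ a.e., so that
\[
\int_0^T\!\!\int\chi^2\,d\m_r\,dr=\int_0^T\!\!\int\chi\,dx\,dr<\infty.
\]
By the Cauchy--Schwarz inequality, $\int_s^T\!\int q_r^2\,d\m_r\,dr$ is bounded independently of $s$ and $p$. Therefore
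\begin{equation}\label{krylov}
\bE^p\int_s^T|f(r,x_r)|\,dr\le C_T\Big(\int_0^T\!\!\int f^2\,d\m_r\,dr\Big)^{1/2}.
\end{equation}

Take $p=\mu_s|_{(x-\e,x+\e)}$ and let $\e\downarrow0$, so that $\bP^p\to\bP_{s,x}$. The measure $\m_r\,dr$ is finite on $[0,T]\times\T$. So \eqref{krylov} holds under $\bP_{s,x}$ for continuous $f$, and hence for Borel $f$. Approximate $\chi\LL G$ in $L^2(\m_r\,dr)$ by continuous functions. Then \eqref{mp} also passes to the limit.

For a general $s$, apply the Markov property at $s'\in\mathcal T$ and let $s'\downarrow s$. Thus \eqref{mp} and \eqref{krylov} hold under every $\bP_{s,x}$. On short intervals, $S$ and $S^2$ coincide with functions of $\CC$. Localization and the Dambis--Dubins--Schwarz theorem now give (c). \qed

\section{Proofs of Theorem \ref{sticky} and Proposition \ref{counter}: Condensation}\label{sec:sticky}

Write $\ell=\log\pi$. Then $\ell-4W=\log(e^V\pi)$ is Lipschitz on $\R$. We first show that a function of small energy cannot stay close to the obstacle $\log\phi^*-\ell$ on a large set.

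\begin{lemma}\label{level}
Let $0<b<2$ and $0<\kappa<(2-b)/8$. Almost surely there is $C=C(W)$ with the following property. For all $f\in H^1(\T)$ with $\|f'\|_{L^2}\le\kappa$ and $f+\ell\le\log\phi^*$, and all $\e\in(0,1)$,
\[
\mathrm{Leb}\{f+\ell\ge\log\phi^*-\e\}\le C\e^b.
\]
\end{lemma}

\begin{proof}
We start with a bound for square root boundaries, of the type studied in \cite{Bre}. Let $B$ be a Brownian motion, $\tau=\inf\{t:B_t>1+\kappa\sqrt t\}$ and $v(t)=P(\tau>t)$. Optional stopping gives
\[
\Psi(t):=1+\kappa\int_0^t\frac{v(u)}{2\sqrt u}\,du=E\big[1+\kappa\sqrt t-B_t;\tau>t\big]\ge E[B_t^-;\tau>t].
\]
Both $B_t^-$ and $\one_{\tau>t}$ are nonincreasing functions of the increments of $B$. Harris' inequality, applied to time discretizations, gives
\[
\Psi(t)\ge v(t)\,EB_t^-\ge v(t)\sqrt t/3.
\]
Hence $\Psi'\le2\kappa\Psi/t$, and $v(t)\le Ct^{-1/2+2\kappa}$ for $t\ge1$.

For rational $r\in(0,\frac12]$, let $E_{\e,r}$ be the set of $x\in\T$ such that
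\[
W(y)-W(x)\le\e+\kappa|y-x|^{1/2}\qquad\text{whenever }|y-x|\le r.
\]
The increments on the two sides of $x$ are independent. Therefore
\[
E[\mathrm{Leb}(E_{\e,r})]\le v(r/\e^2)^2\le C_r\e^{2-8\kappa}.
\]
It follows that $\sum_j2^{jb}\mathrm{Leb}(E_{2^{-j},r})<\infty$ almost surely, for all such $r$.

Now let $f(x)+\ell(x)\ge\log\phi^*-\e$. For every $y$,
\[
\ell(y)-\ell(x)\le\e+f(x)-f(y)\le\e+\kappa|y-x|^{1/2}.
\]
So $x\in E_{\e,r}$ as soon as $\sqrt r\,\mathrm{Lip}(\ell-4W)\le\kappa$. This choice of $r$ does not depend on $f$ or $\e$.
\end{proof}

Suppose $\beta<2$, and fix $b\in(\beta,2)$. For the functions $f$ in Lemma \ref{level}, the contact set $\{f+\ell=\log\phi^*\}$ is null, and the family $R(e^{f+\ell})$ is uniformly integrable.

\begin{proof}[Proof of Theorem \ref{sticky}]
(a) If $\beta<2$, the constant $f=\log\phi^*-\max\ell$ gives $\varrho_c<\infty$. Let $\beta\ge2$, and let $x^*$ maximize $\ell$. By L\'evy's modulus of continuity, near $x^*$,
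\[
(\max\ell-\ell(x))^2\le C|x-x^*|\log(1/|x-x^*|).
\]
The reciprocal of the right side is not integrable, so $\varrho_c=\infty$.

(b) Let $u_t=\phi_t/\pi$ and $u^*=\phi^*/\max\pi$. By \eqref{energy}, there is a set $\mathcal G$ of times, of density one, along which $\mu_t,\phi_t$ are compatible and $\|\partial_xu_t\|_{L^2}\to0$. Every sequence $t_n\to\infty$ in $\mathcal G$ has a subsequence along which $u_{t_n}$ converges uniformly to a constant $\theta\in[0,u^*]$. There are two cases.

If $\theta<u^*$, then $\phi_{t_n}<\phi^*$ for large $n$. So $\mu_{t_n}$ has no singular part, and $\varrho=\int R(\theta\pi)<\varrho_c$. In particular $\theta>0$.

If $\theta=u^*$, Fatou's lemma gives $\varrho_c\le\varrho$, so $\beta<2$. Lemma \ref{level} applies to $f=\log u_{t_n}$ for large $n$. Hence $\mu^{\cd}_{t_n}$ is singular, and its mass $\varrho-\int R(\phi_{t_n})$ tends to $\varrho-\varrho_c$.

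In both cases $\mu_{t_n}^{\sing}(\T)\to(\varrho-\varrho_c)^+$. This proves the first limit. It also shows that $u_t$ is bounded below by a positive constant for large $t\in\mathcal G$.

By \eqref{krylov}, the law of $x_t$ under $\bP_{0,x}$ is absolutely continuous with respect to $\m_t$ for a.e.\ $t$. Choose such a time $s\in\mathcal G$ with $\min\phi_s>0$. Given $\e>0$, the law of $x_s$ is then within $\e$, in total variation, of a probability measure $p\le C'\mu_s$, for some $C'$.

Let $(p_t,q_t)$ be the linear solution from $p$ at time $s$. Then $q\le C'\phi$, and \eqref{energy} applies to $q/C'$ after a shift in time. Along a set of times of density one, the oscillations of $q_t/\pi$ and $u_t$ tend to zero, and $u_t$ is bounded below. So $dp_t/d\mu_t=q_t/\phi_t$ converges uniformly to $1/\varrho$ along this set. By the Markov property, at these times,
\[
\big|\bP_{0,x}(\chi(t,x_t)=0)-\mu_t^{\sing}(\T)/\varrho\big|\le\e+o(1).
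\]
The second limit follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
For $n\ge1$, let $g(n)=1$ if $2^j-j^2<n\le2^j$ for some $j\ge10$, and $g(n)=2$ otherwise. The value $1$ is taken $O(\log^3n)$ times below $n$, so $Z$ has radius $2$.

Let $N=2^j$. Start from the product measure of fugacity $\phi$, conditioned on $\eta(0)\ge N-j^2$. The weights $\phi^n/g(n)!$ increase by the factor $\phi$ at each step from $N-j^2$ to $N$. The weight at $N+l$ is at most $(\phi/2)^le^{C\log^3(l+2)}$ times the weight at $N$. Hence $\eta(0)/N\to1$ in probability, and $\eta(0)=N-j^2$ has probability at most $\phi^{-j^2}$. The empirical measure converges to $R(\phi)dx+\delta_0$.

The initial law is reversible for the dynamics in which jumps from $0$ are suppressed when $\eta(0)=N-j^2$. The expected number of suppressed jumps up to time $T$ is at most $2TN^2\phi^{-j^2}$, which tends to $0$. So with high probability the true process coincides on $[0,T]$ with this stationary one.
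\end{proof}

\section{Completion of the proof: Lemma \ref{replacement}}\label{sec:repl}

Let $w^c$ be defined from $P^N$. By definition, for any function $f$,
\begin{equation}\label{gnz}
E_{P^N}\big[\gamma_k^c(\zeta)f(\zeta-e_k^c)\big]=\pi_k\sum_\xi w^c(\xi,k)f(\xi).
\end{equation}

\subsection{Bounds on the intensity}
For $w\ge0$ on $\T_N$, put
\[
\bar w=\frac1N\sum_kw(k),\qquad\|\nabla w\|^2=N\sum_k(w(k+1)-w(k))^2.
\]
Then $\max\sqrt w\le\sqrt{\bar w}+\|\nabla\sqrt w\|$ and $\|\nabla w\|\le2\max\sqrt w\,\|\nabla\sqrt w\|$. By \eqref{gnz}, $\sum_\xi\overline{w^c(\xi,\cdot)}\le CB$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{w bounds}
\sum_\xi\max_kw^c(\xi,k)\le C(B+D),\qquad\sum_\xi\|\nabla w^c(\xi,\cdot)\|\le\Lambda,
\end{equation}
where $\Lambda=C(\sqrt{BD}+D)$. We will also use the bound $|w(k)-w(l)|\le\sqrt r\,\|\nabla w\|$ for sites at distance at most $rN$.

\subsection{Macroscopic observables}
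For $\bn=(n_1,n_2)$, let $|\bn|=n_1+n_2$ and
\[
\lambda_\bn=\frac1N\sum_k\one\{\zeta(k)=\bn\}\,\delta_{k/N}.
\]
The family $O(\zeta)=(\mu^1,\mu^2,(\lambda_\bn)_\bn)$ lies in the set $\OO$ of families of nonnegative measures such that
\[
\sum_\bn\lambda_\bn(\T)\le1,\qquad\sum_\bn|\bn|\lambda_\bn\le\mu:=\mu^1+\mu^2,\qquad\mu(\T)\le M.
\]
This set is compact and metrizable for the product of the weak topologies. Removing one particle changes each coordinate by at most $1/N$ in total variation. On $\OO$, define $\lambda_n=\sum_{|\bn|=n}\lambda_\bn$ and
\[
J^c=\sum_\bn n_c\,h(|\bn|)\lambda_\bn,\qquad\tilde\m=\frac{\mu}{\phi^*}+\sum_{n\ge0}\Big(\frac{n+1}{g(n+1)}-\frac n{\phi^*}\Big)\lambda_n,
\]
with $1/\infty=0$.

By (G1), the coefficients of the last series are $o(n)$. So it converges uniformly on $\OO$, and $\tilde\m$ is a continuous function of $O$ with bounded mass. The terms $|\bn|>n_0$ of $J^c$ have expected mass at most $B/n_0$, uniformly in $N$, and the other terms have bounded mass. This proves the uniform integrability of $J^c(\T)$.

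Pass to a subsequence along which $O$ converges in law, and let $E$ denote expectation for the limit. The tail bound holds for the limit by Fatou's lemma. So $J^c$ converges jointly with $O$ to the same function of the limit. Also $\sum_n\lambda_n=dx$ in the limit, because $\sum_{n>n_0}\lambda_n(\T)\le M/n_0$.

For a function $b$ on the nonnegative integers, consider the measures
\[
\mathsf A_b^c=\frac1N\sum_k\gamma_k^c(\zeta)\,b(\eta(k)-1)\,\delta_{k/N},\qquad\mathsf B_b=\frac1N\sum_kb(\eta(k))\,\delta_{k/N}.
\]
We use three choices of $b$.
\begin{itemize}
\item[(i)] If $b\equiv1$, then $\mathsf A^c_b=J^c$.
\item[(ii)] If $b=\one_{\{n\}}$, then $\mathsf A^1_b+\mathsf A^2_b=g(n+1)\lambda_{n+1}$ and $\mathsf B_b=\lambda_n$.
\item[(iii)] If $b(n)=(n+1)/g(n+1)$, then $\mathsf A^c_b=\mu^c$ and $\mathsf B_b=\tilde\m$.
\end{itemize}
In cases (ii) and (iii), both measures are continuous functions of $O$ with bounded mass.

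Let $\Psi\in C(\OO\times\T)$. By uniform continuity, we may replace $O(\zeta)$ by $O(\zeta-e_k^c)$ in $\Psi$, with an error that vanishes uniformly. So \eqref{gnz} gives, in all three cases,
\begin{equation}\label{limit gnz}
E\langle\Psi(O,\cdot),\mathsf A^c_b\rangle=\lim_{N}\sum_\xi\frac1N\sum_k\Psi\big(O(\xi),\tfrac kN\big)\,\pi\big(\tfrac kN\big)\,b(|\xi(k)|)\,w^c(\xi,k).
\end{equation}

\subsection{Regularity of the rates}
Let $G_0=0,G_1,G_2,\dots$ be $C^1$-dense among the smooth functions with $\|G\|_{L^2}\le1$. Let $F_0,\dots,F_j$ be a continuous partition of unity on $\OO$. Apply \eqref{limit gnz} with $b\equiv1$ and
\[
\Psi(O,x)=\sum_{i\le j}F_i(O)G_i'(x)/\pi(x).
\]
Summation by parts and \eqref{w bounds} give
\[
E\sum_{i\le j}F_i(O)\langle G_i'/\pi,J^c\rangle\le\Lambda.
\]
Let the $F_i$ approximate the indicators of a Borel partition that selects the largest term, and then let $j\to\infty$. We obtain $E\sup_i\langle G_i'/\pi,J^c\rangle\le\Lambda$. By the Riesz theorem, $J^c=\pi u^c\,dx$ with $u^c\in H^1(\T)$ and $E\|\partial_xu^c\|_{L^2}\le\Lambda$. This proves (1) and the last assertion of the lemma, with $q^c=\pi u^c$. In particular $E\|u^c\|_\infty<\infty$.

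\subsection{Local equilibrium and the condensate}
Let $b$ be as in (ii) or (iii). Let $\iota_r$ be an even continuous probability density supported in $[-r,r]$. In \eqref{limit gnz}, replace $w^c(\xi,k)$ by
\[
\frac1N\sum_l\iota_r\Big(\frac{l-k}N\Big)w^c(\xi,l).
\]
The mass of $\mathsf B_b$ is bounded. So by \eqref{w bounds}, the error is at most $C\|\Psi\|_\infty\Lambda\sqrt r+o_N(1)$. This holds even if $\mathsf B_b$ is concentrated on a single site.

The resulting sum equals $\sum_\xi N^{-1}\sum_l\Psi_r(O(\xi),l/N)\,w^c(\xi,l)$, where
\[
\Psi_r(O,y)=\int\Psi(O,x)\pi(x)\iota_r(y-x)\,\mathsf B_b(dx)
\]
is continuous on $\OO\times\T$. By \eqref{limit gnz} with $b\equiv1$, the sum converges to
\[
E\int\Psi_r(O,y)u^c(y)\,dy=E\big\langle\Psi(O,\cdot)\,\pi\,(\iota_r*u^c),\mathsf B_b\big\rangle.
\]
Let $r\downarrow0$. Since $\Psi$ is arbitrary and all the measures are functions of $O$,
\begin{equation}\label{product}
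\mathsf A^c_b=q^c\,\mathsf B_b\qquad\text{almost surely.}
\end{equation}

Put $\phi=q^1+q^2$. In case (ii), \eqref{product} gives $g(n+1)\lambda_{n+1}=\phi\lambda_n$. Since $\sum_n\lambda_n=dx$, we have $Z(\phi)<\infty$ a.e., and
\[
\lambda_n=\frac{\phi^n}{Z(\phi)\,g(n)!}\,dx .
\]
Thus $\phi\le\phi^*$ a.e., and everywhere by continuity. Moreover,
\[
\mu^{\cd}:=\mu-\sum_nn\lambda_n=\mu-R(\phi)\,dx\ge0.
\]
Inserting the formula for $\lambda_n$ into the definition of $\tilde\m$ gives
\[
\tilde\m=\frac{R(\phi)}\phi\,dx+\frac{\mu^{\cd}}{\phi^*}.
\]
In case (iii), \eqref{product} reads $\mu^c=q^c\tilde\m$. Summing over the colors, we find $\mu^{\cd}=(\phi/\phi^*)\mu^{\cd}$. So $\mu^{\cd}$ is carried by $\{\phi=\phi^*\}$, and $\tilde\m=\m$. This proves (2) and (3). \qed

\begin{thebibliography}{99}
\bibitem{Bre} L.~Breiman, First exit times from a square root boundary, \emph{Proc. Fifth Berkeley Sympos. Math. Statist. Probab.}, Vol.~II, Part 2 (1967), 9--16.
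\bibitem{Brox} T.~Brox, A one-dimensional diffusion process in a Wiener medium, \emph{Ann. Probab.} 14 (1986), 1206--1218.
\bibitem{FHSX} T.~Funaki, M.~Hoshino, S.~Sethuraman and B.~Xie, Asymptotics of PDE in random environment by paracontrolled calculus, arXiv:2005.03326.
\bibitem{FX} T.~Funaki and B.~Xie, Global solvability and convergence to stationary solutions in singular quasilinear stochastic PDEs, arXiv:2106.01102.
\bibitem{Gri} I.~Grigorescu, Self-diffusion for Brownian motions with local interaction, \emph{Ann. Probab.} 27 (1999), 1208--1267.
\bibitem{GPV} M.~Z.~Guo, G.~C.~Papanicolaou and S.~R.~S.~Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, \emph{Comm. Math. Phys.} 118 (1988), 31--59.
\bibitem{Hob} D.~Hobson, Volatility misspecification, option pricing and superreplication via coupling, \emph{Ann. Appl. Probab.} 8 (1998), 193--205.
\bibitem{HLS} M.~Hudiani, C.~Landim and S.~Sethuraman, Singular diffusion limit of a tagged particle in zero range processes with Sinai-type random environment, arXiv:2502.17365.
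\bibitem{IM} K.~It\^o and H.~P.~McKean, \emph{Diffusion Processes and their Sample Paths}, Springer, 1965.
\bibitem{JLS} M.~Jara, C.~Landim and S.~Sethuraman, Nonequilibrium fluctuations for a tagged particle in mean-zero one-dimensional zero-range processes, arXiv:math/0703226.
\bibitem{JLS1} M.~Jara, C.~Landim and S.~Sethuraman, Nonequilibrium fluctuations for a tagged particle in one-dimensional sublinear rate zero-range processes, arXiv:1011.1199.
\bibitem{KL} C.~Kipnis and C.~Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.
\bibitem{LPSX} C.~Landim, C.~G.~Pacheco, S.~Sethuraman and J.~Xue, On hydrodynamic limits in Sinai-type random environments, arXiv:2006.00583.
\bibitem{LS} M.~Loulakis and M.~G.~Stamatakis, Generalized Young measures and the hydrodynamic limit of condensing zero range processes, arXiv:1910.00493.
\bibitem{Low} G.~Lowther, Fitting martingales to given marginals, arXiv:0808.2319.
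\bibitem{NZ} X.~X.~Nguyen and H.~Zessin, Integral and differential characterizations of the Gibbs process, \emph{Math. Nachr.} 88 (1979), 105--115.
\bibitem{Pie} M.~Pierre, Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure, \emph{Nonlinear Anal.} 6 (1982), 175--187.
\bibitem{Rez} F.~Rezakhanlou, Propagation of chaos for symmetric simple exclusions, \emph{Comm. Pure Appl. Math.} 47 (1994), 943--957.
\bibitem{Sei} P.~Seignourel, Discrete schemes for processes in random media, \emph{Probab. Theory Related Fields} 118 (2000), 293--322.
\bibitem{SX} S.~Sethuraman and J.~Xue, Condensation, boundary conditions, and effects of slow sites in zero-range systems, arXiv:2205.10252.
\bibitem{Sinai} Ya.~G.~Sinai, The limiting behavior of a one-dimensional random walk in a random medium, \emph{Theory Probab. Appl.} 27 (1982), 256--268.
\bibitem{Sta} M.~G.~Stamatakis, Hydrodynamic limit of mean zero condensing zero range processes with sub-critical initial profiles, arXiv:1402.1698.
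\end{thebibliography}

\end{document}
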